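# Scaling limit and exact length of the domains in the 1d Random Field Ising Model with long range interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Ising chain with couplings $n^{-2+\alpha}$, $\alpha\in[0,\frac12]$, in a symmetric random field of strength $\theta\downarrow0$. For $0<\alpha<\frac12$ and every temperature below the critical temperature of the pure model, the rescaled magnetization converges to the unique stationary ground state of a fractional perimeter perturbed by white noise. For $0\le\alpha<\frac12$ the runs of equal spins themselves converge once $\beta$ exceeds an explicit multiple of $\log(1/\theta)$, and this multiple is optimal. For $\alpha=\frac12$, bounded fields and low enough temperature, the run containing the origin has length $\exp\{(32+o(1))\theta^{-2}\}$. No large nearest neighbour coupling is needed.

## 1 Introduction

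Without external field, the ferromagnetic chain with couplings $J(n)=n^{-2+\alpha}$ orders at low temperature for $0\le\alpha<1$ [Dy, FS]. A weak random field preserves the order when $\alpha>\frac12$ [COP1, DHM] and destroys it when $\alpha\le\frac12$ [AW]. In the second case the Imry–Ma argument [IM] predicts that the chain breaks into long domains.

Cassandro, Orlandi and Picco [COP2] confirmed this for $J(1)$ large and $\beta\ge c\theta^{-2}$. For $\alpha<\frac12$ they found runs of length $\theta^{-2/(1-2\alpha)}$, up to powers of $\log(1/\theta)$. For $\alpha=\frac12$ they placed the length between $e^{c_1/\theta^2}$ and $e^{c_2/\theta^2}$. We know of no later improvement of these bounds.

Here we find the exact scale and, for $\alpha<\frac12$, the limit of the domain structure as a function of the field. We also locate the temperature at which thermal flips begin to cut the domains into shorter runs. For $0<\alpha<\frac12$ the magnetization profile survives these flips and converges for every $\beta>\beta_c$.

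Limits of this kind are known for the Kac chain [COPV] and the nearest neighbour chain [CGH], where the walls sit at the Brownian extrema of Neveu and Pitman [NP]. We find the same process at $\alpha=0$, whereas for $\alpha>0$ the walls interact in the limit. Uniqueness for a related nonlocal functional with a bounded random field was proved in [DO]. A long range height model in a random field is studied in [CDFL].

Our upper bound follows the idea of [COP2]. The lower bound uses the concavity of the energy in the position of a wall in place of contours. At $\alpha=\frac12$ it also uses a density estimate modelled on [CRS]. At fixed temperature we combine the joint reversal of spins and fields of Ding and Zhuang [DZ], chaining as in [FFS], Dyson's hierarchical comparison [Dy] and a theorem of Raoufi [Ra]. The method of [DZ] was carried up to the critical temperature for the short range model in [DLX], by a different coarse graining. Our uniqueness proof is a quantitative version of the argument of [AW].

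## 2 Model, notation and main results

### 2.1 The model

Fix $J(1)\ge1$, and let $J(n)=n^{-2+\alpha}$ for $n\ge2$, $J(0)=0$ and $J_{ij}=J(|i-j|)$. Under $\mathbb P$ the fields $h_i$ are i.i.d., symmetric, of variance one, and satisfy $\mathbb Ee^{th_0}\le e^{t^2/2}$. This includes Bernoulli and Gaussian fields. With free boundary condition the energy in $\Lambda$ is
$$H_{\Lambda,h}(\sigma)=-\sum_{i<j\in\Lambda}J_{ij}\sigma_i\sigma_j-\theta\sum_{i\in\Lambda}h_i\sigma_i ,$$
which agrees with [COP2] up to a constant.

Let $\mu$ be the infinite volume Gibbs measure at inverse temperature $\beta$, constructed with plus boundary condition. The joint law $\mathbf P$ of $(h,\sigma)$ is translation invariant. Statements under $\mathbf P$ give quenched ones: if $\mathbf P(\mathcal A)\le p^2$, then $\mu(\mathcal A)\le p$ outside a set of fields of probability at most $p$.

Write $h(A)=\sum_{i\in A}h_i$, $J(A,B)=\sum_{i\in A,j\in B}J_{ij}$, $\Pi(A)=J(A,A^c)$ and $\Pi(a)=\Pi([1,a])=2\sum_nJ(n)\min(n,a)$. Since $J$ decreases on $n\ge1$,
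$$\Pi(A)\ge\Pi(|A|),\qquad \Pi(a)=\begin{cases}\frac{2a^\alpha}{\alpha(1-\alpha)}+O(1),&\alpha>0,\\ 2\log a+O(1),&\alpha=0.\end{cases}\tag{2.1}$$
The interaction cost of one reversed spin is $\kappa=2\Pi(1)=4\sum_{n\ge1}J(n)$.

Let $\sigma^A$ be $\sigma$ reversed on the finite set $A$. This reversal changes the energy by
$$\Delta_A=\Delta^0_A+2\theta\sum_{i\in A}h_i\sigma_i,\qquad \Delta_A^0=2\sum_{i\in A,\,j\notin A}J_{ij}\sigma_i\sigma_j .$$
If $\Delta_A\le-t$ on an event $\mathcal A$, the DLR equations give
$$\mu(\mathcal A)\le e^{-\beta t}\mu(\{\sigma^A:\sigma\in\mathcal A\}).\tag{2.2}$$

A *wall* is a bond $(i,i+1)$ with opposite spins. A *run* is a maximal interval of equal spins. The runs are numbered $\mathcal L_j$ from left to right, with $0\in\mathcal L_1$. Constants $c,C$ never depend on $\theta$, and in Sections 3 and 4 they do not depend on $\beta$.

### 2.2 Main results

Let $m_\beta$ be the spontaneous magnetization at $\theta=0$, and $\beta_c=\inf\{\beta:m_\beta>0\}$. We put $m=m_\beta$ when $\beta>\beta_c$ is fixed, and $m=1$ when $\beta=\beta(\theta)\to\infty$. The length scale is
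$$\ell=\begin{cases}\theta^{-2}(\log\theta^{-2})^2,&\alpha=0,\\ (m/\theta)^{2/(1-2\alpha)},&0<\alpha<\frac12,\\ e^{32/\theta^2},&\alpha=\frac12.\end{cases}$$
We view $\sigma^\theta(x)=\sigma_{\lceil x\ell\rceil}$ in the unit ball of $L^\infty(\mathbb R)$ with the weak-$*$ topology. Let $W^\theta$ be the interpolated walk with $W^\theta(0)=0$ and increments $\ell^{-1/2}h((x\ell,y\ell])$. It converges in law, locally uniformly, to a two-sided Brownian motion $W$.

A *profile* is a function $u:\mathbb R\to\{\pm1\}$ with locally finitely many jumps. For $0<\alpha<\frac12$ it is a *ground state* if, for every finite union $A$ of bounded intervals,
$$\int_A\int_{A^c}\frac{u(x)u(y)}{|x-y|^{2-\alpha}}\,dy\,dx+\int_Au\,dW\ge0.\tag{2.3}$$
A random $u$ is *stationary* if the law of $(dW,u)$ is translation invariant.

**Theorem 2.1.** *Let $0<\alpha<\frac12$. There is a stationary ground state $u^*$ which is a measurable function of $W$, and every stationary ground state equals $u^*$ almost surely. If $\beta>\beta_c$ is fixed, or if $\beta\to\infty$, then*
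$$(W^\theta,\sigma^\theta)\longrightarrow(W,\,m\,u^*)\quad\text{in law as }\theta\downarrow0 .$$

For $\alpha=0$ we define $u^*$ explicitly. Call $x$ a 2-minimum if there are $y<x<z$ with $W\ge W(x)$ on $[y,z]$ and $W(y),W(z)\ge W(x)+2$. Define 2-maxima symmetrically. These points alternate and form a stationary renewal process whose gaps have Laplace transform $1/\cosh(2\sqrt{2\lambda})$ [NP]. Let $u^*=+1$ from each 2-minimum to the next 2-maximum, and $u^*=-1$ elsewhere.

**Theorem 2.2.** *Let $0\le\alpha<\frac12$.*

*(i) If $\liminf_{\theta\downarrow0}\kappa\beta/\log\ell>1$, then the endpoints of the intervals $\mathcal L_j/\ell$, $j\in\mathbb Z$, converge in law, jointly with $W^\theta$, to the successive jumps of $u^*$.*

*(ii) Let $\theta$ be small, $C\le g\le\log^2\ell$ and $\beta\ge C(g+\log\ell)$. With $\mathbf P$-probability at least $1-e^{-2g}$, every run that meets $[-e^g\ell,e^g\ell]$ satisfies*
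$$c\,g^{-1/(1-2\alpha)}\le|\mathcal L_j|/\ell\le Cg .$$

**Theorem 2.3.** *Let $0\le\alpha\le\frac12$, and assume that $h_0$ is bounded if $\alpha=\frac12$. If $\theta\downarrow0$ and $\beta\to\infty$ at any rate, then*
$$\frac{\log|\mathcal L_1|}{\min(\log\ell,\ \kappa\beta)}\longrightarrow1\quad\text{in }\mathbf P\text{-probability}.$$

**Remark 2.4.** Theorem 2.3 shows that the threshold in Theorem 2.2(i) cannot be lowered. With the choices of $g$ made in [COP2], Theorem 2.2(ii) contains Theorem 2.1 of that paper and improves its lower bound by a factor $(\log\frac1\theta)^{1/(1-2\alpha)}$. We do not treat the profile at fixed $\beta$ for the endpoints $\alpha=0,\frac12$. At $\alpha=\frac12$ we obtain the constant 32 but no limit law.

The theorems are deduced in Section 6 from Propositions 3.1, 4.1, 4.2 and 5.1.

## 3 The upper bound

Let $p(a)=\mathbb P[\theta h([1,a])\le-\Pi(a)]$.

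**Proposition 3.1.** *For all $\beta,\theta>0$ and all integers $a,k\ge1$,*
$$\mathbf P[\sigma\text{ is constant on }[1,ka]]\le2\big(1-\tfrac12p(a)\big)^k,\tag{3.1}$$
$$\mathbf P[\sigma\text{ is constant on }[1,k]]\le2\big(1-\tfrac38e^{-\beta(\kappa+4\theta)}\big)^k.\tag{3.2}$$
*For $\alpha<\frac12$ and small $\theta$ we have $p(\lceil\ell\rceil)\ge c$. For $\alpha=\frac12$ we have $p(\lceil\theta^{-4}\rceil)=\ell^{-1+o(1)}$.*

**Proof.** If $\theta h(I)\le-\Pi(I)$, reversing an all-plus interval $I$ does not raise the energy. Given the other spins, $I$ is then all plus with probability at most $\frac12$. Apply this to $k$ disjoint intervals, average over $h$, and argue in the same way for minus spins. This gives (3.1).

Next, $|h_i|\le2$ with probability at least $\frac34$. In that case each value of $\sigma_i$ has conditional probability at least $\frac12e^{-\beta(\kappa+4\theta)}$, which gives (3.2).

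For $\alpha<\frac12$ use $\Pi(\lceil\ell\rceil)\le C\theta\sqrt\ell$ and the central limit theorem. For $\alpha=\frac12$ use $\Pi(a)\sim8\sqrt a$ and Cramér's estimate $\mathbb P[h([1,a])\ge x\sqrt a]=e^{-(1+o(1))x^2/2}$, valid for $1\ll x\ll\sqrt a$. ∎

## 4 The lower bound

### 4.1 The case $\alpha<\frac12$

Let $\rho(r)$ be the $\mathbf P$-probability that a run of length at most $r$ starts at the origin, and put $\psi(r)=\Pi(r)^2/(\theta^2r)$.

**Proposition 4.1.** *Let $0\le\alpha<\frac12$ and $0<\varepsilon<1$. There are $c,C$ such that, for $\beta\ge C$ and every integer $1\le r\le e^{\beta/\varepsilon}$ with $\psi(r)\ge1$,*
$$\rho(r)\le\frac Cr\big(e^{-c\psi(r)}+e^{-c\beta}\big)+e^{-(1-\varepsilon)\kappa\beta}.$$

**Proof.** Call a run $I$ of length $a$ *terminal* if both neighbouring runs have length at least $a/2$.

**Step I: a terminal run is unstable.** Say $\sigma=-1$ on $I$, and let $b=\lceil a/2\rceil$. Let $K_0$ be the $b$ sites before $I$, $K_1$ the last $b$ sites of $I$, and $K_2$ the $b$ sites after $I$. With $d_j=J(K_2,j)-J(K_1,j)$,
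$$\Delta^0_{K_1}+\Delta^0_{K_2}=-4J(K_1,K_2)+2\sum_{j\notin K_1\cup K_2}\sigma_jd_j .$$
The $d_j$ are positive to the right of $K_1\cup K_2$ and negative to its left. By telescoping, $\sum|d_j|=J(K_1,K_2)$ on each side. Since $\sigma=+1$ on $K_0$,
$$\Delta^0_{K_1}+\Delta^0_{K_2}\le-4\sum_{j\in K_0}|d_j|\le-4b^2\big[(3b)^{\alpha-2}-(4b)^{\alpha-2}\big]\le-ca^\alpha .$$
For $\alpha=0$ we also have $\Delta_I^0\le-2\Pi(a)+C$. So in all cases there is $c_0>0$ such that
$$\Delta^0_K\le-c_0\Pi(a)\quad\text{for some }K\in\{I,K_1,K_2\}.\tag{4.1}$$

Call $I$ *isolated* if no third wall lies within distance $Ma$ of it. Then $\Delta^0_I\le-2\Pi(a)+Ca(Ma)^{\alpha-1}$. Fix $M$ so large that this is at most $-2(1-\frac\varepsilon4)\Pi(a)$.

**Step II: exceptional fields.** Call $I$ *exceptional* if its $a$-neighbourhood contains an interval $K$ with $\theta|h(K)|>\frac14\min(\varepsilon,c_0)\Pi(a)$. For a given interval $I$ this depends only on $h$.

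Among $t$ consecutive sites, at most one starts a run with length in $[t,2t)$. Apply Doob's inequality to the partial sums of $h$ on the surrounding $7t$ sites. It shows that exceptional runs with length in $[t,2t)$ have density at most $Ct^{-1}e^{-c\psi(t)}$.

**Step III: the other terminal runs.** Let $I$ be a non-exceptional interval of length $a$. By (2.2), it is an isolated run with $\mu$-probability at most $e^{-(2-\varepsilon)\beta\Pi(a)}$.

If $I$ is a terminal run which is not isolated, reverse the interval $K$ of (4.1). This lowers the energy by at least $c_0\Pi(a)/2$. It changes only two bonds, so a wall remains within distance $Ma$ of $I$. The density of walls is at most $\rho(r)+1/r$. By (2.2), this case therefore has $\mathbf P$-probability at most
$$CMa\,e^{-c_0\beta\Pi(a)/2}\big(\rho(r)+1/r\big).$$

**Step IV: summation.** From a non-terminal run, pass to a neighbour of less than half its length (the left one if both qualify), and repeat until a terminal run is reached. A terminal run of length $a$ is reached from at most $1+2\log_2(r/a)$ runs of length at most $r$. Summing over $t=1,2,4,\dots$, stationarity gives
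$$\rho(r)\le\sum_{t\le r}\Big(1+2\log_2\frac rt\Big)\frac Cte^{-c\psi(t)}+C\beta\sum_{a\ge1}\Big[e^{-(2-\varepsilon)\beta\Pi(a)}+ae^{-c_0\beta\Pi(a)/2}\Big(\rho(r)+\frac1r\Big)\Big].$$
By (2.1), $\psi(t)\ge c(r/t)^\eta\psi(r)$ for some $\eta>0$. So the first sum is at most $Cr^{-1}e^{-c\psi(r)}$. Since $\Pi(a)\ge\Pi(1)+c\log a$, for large $\beta$ the rest is at most $\frac12e^{-(1-\varepsilon)\kappa\beta}+e^{-c\beta}(\rho(r)+1/r)$. The term containing $\rho(r)$ is absorbed on the left. ∎

### 4.2 The case $\alpha=\frac12$

**Proposition 4.2.** *Let $\alpha=\frac12$, let $h_0$ be bounded, and let $0<\gamma<1$. Put $L=\lfloor\exp\{(1-\gamma)\min(32\theta^{-2},\kappa\beta)\}\rfloor$. If $\theta\downarrow0$ and $\beta\to\infty$, then $\mathbf P[|\mathcal L_1|\ge L^{1-\gamma}]\to1$.*

**Proof.** Let $\Lambda=[1,L]$ and $\varepsilon=\gamma/4$. A subscript on $\Pi$ restricts the sum to pairs whose distance lies in the indicated range. Fix $M$ such that $2(1-\varepsilon)\Pi_{\le M}(1)\ge(1-\frac\gamma2)\kappa$ and $\sum_{d\le M}dJ(d)\ge\Pi(1)$.

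**Step I: thermal fluctuations.** With probability tending to one,
$$\Delta_A\ge-2(1-\varepsilon)\Pi_{\le M}(A)\quad\text{for all }A\subset\Lambda.\tag{4.2}$$
To see this, split the boundary bonds of $A$ into clusters by cutting at gaps larger than $M$. Then $\Pi_{\le M}(A)$ is a sum over clusters. A cluster of $k$ bonds contributes at least $k$. It also contributes at least $\Pi_{\le M}(1)$: at each distance $d\le M$ it separates at least two pairs if $k$ is even, and at least $d$ pairs if $k$ is odd.

By (2.2) and a union bound, (4.2) fails with probability at most $e^y-1$, where
$$y=(L+1)\sum_{k\ge1}M^ke^{-2\beta(1-\varepsilon)\max(k,\Pi_{\le M}(1))}\le CLe^{-(1-\gamma/2)\kappa\beta}\to0 .$$

**Step II: the field is dominated by the interaction.** We claim that, with probability tending to one,
$$\theta|h(A)|\le(1-\varepsilon)\Pi_{>M}(A)+\tfrac\varepsilon2\Pi(A)\quad\text{for all }A\subset\Lambda.\tag{4.3}$$

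Fix a large integer $K$. Take any interval that meets $\Lambda$ and has dyadic length at most $2^{K+1}L$. Cut it into at most $2^K$ equal parts, and form any union of these parts. The family $\mathcal F$ of sets so obtained has at most $C_KL\log L$ members.

For each $D\in\mathcal F$, the bound $\theta|h(D)|\le8(1-\frac\gamma3)\sqrt{|D|}$ fails with probability at most $2e^{-32(1-\gamma/3)^2/\theta^2}$. So we may assume that it holds throughout $\mathcal F$. For sets of bounded size we have $\theta|h(D)|=o(1)\Pi(D)$, because $h_0$ is bounded. Together with (2.1) this gives
$$\theta|h(D)|\le(1-\varepsilon)\Pi(D),\qquad D\in\mathcal F.\tag{4.4}$$

We now decompose any $A\subset\Lambda$ into members of $\mathcal F$ with almost no increase of $\Pi$. For dyadic $t$ let
$$e(t)=t^{-3/2}\,\#\{(i,j)\in A\times A^c:|i-j|<2t\},\qquad\text{so that}\quad\sum_te(t)\le C\Pi(A).$$
Choose $q$ uniformly in $\{1,\dots,K\}$. Use the scales $1,2^q,2^{q+K},2^{q+2K},\dots$, stopping at the first that exceeds $2L$. Partition $\mathbb Z$ into nested blocks of these lengths, with a common uniform random shift. Let $A_t$ be the union of the $t$-blocks in which $A$ has a strict majority. Then $A_1=A$, and the last $A_t$ is empty.

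The indicator of $A\triangle A_t$ is at most
$$f_t(i)=\tfrac2t\,\#\{j:|j-i|<t,\ 1_A(j)\ne1_A(i)\}.$$
This function does not depend on the shift, and $\sum_if_t(i)\le4\sqrt t\,e(t)$. Moreover $A_t$ has at most $4e(t)/\sqrt t$ boundary bonds, since each accounts for $t^2/4$ pairs. Hence
$$\Pi_{\ge t}(A\triangle A_t)+\Pi_{<t}(A_t)\le Ce(t).\tag{4.5}$$
At $t=1$ the set $A\triangle A_t$ is empty and the left side vanishes, so below we read $e(1)$ as $0$.

Let $s<t$ be consecutive scales and $D=A_s\triangle A_t$. On each $t$-block $Q$ the function $1_{A_s}-1_{A_t}$ has one sign, and $D\cap Q\in\mathcal F$. Since $1_{A_t}$ is constant on $Q$, (4.5) gives
$$\sum_QJ(D\cap Q,Q\setminus D)\le\Pi_{<t}(A_s)\le\Pi_{[s,t)}(A)+Ce(s).$$
Also $J(D\cap Q,Q^c)\le C\sum_{i\in Q}(f_s+f_t)(i)\,\mathrm{dist}(i,Q^c)^{-1/2}$, and the last factor averages over the shift to at most $Ct^{-1/2}$. So the shift average of $\sum_Q\Pi(D\cap Q)$ is at most $\Pi_{[s,t)}(A)+Ce(s)+Ce(t)$.

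Apply (4.4) to each $D\cap Q$. When $s\le M$ these sets have bounded size, so $1-\varepsilon$ may be replaced by $o(1)$. Sum over the scales and average over $q$ to get
$$\theta|h(A)|\le(1-\varepsilon)\Pi_{>M}(A)+\big(C/K+o(1)\big)\Pi(A),$$
with $C$ independent of $K$. This proves (4.3).

**Step III: a density estimate.** Let $S$ be the set of plus spins, or the set of minus spins. For $A\subset S\cap\Lambda$ we have $\Delta_A^0=4J(A,S\setminus A)-2\Pi(A)$. So (4.2) and (4.3) imply
$$\varepsilon\Pi(A)\le4J(A,S\setminus A).\tag{4.6}$$
Take $x\in S$ and put $V(s)=|S\cap[x-s,x+s]|$. As long as $[x-s,x+s]\subset\Lambda$, (4.6) and (2.1) give
$$\sqrt{V(s)}\le C\sum_{i\in S,\,|i-x|\le s}(s+1-|i-x|)^{-1/2}.$$
Summing over $t\le s\le2t$ yields $V(2t)/(2t)\ge c\sqrt{V(t)/t}$, with $c\le1$. Since $V(1)\ge1$, induction gives $V(t)\ge c^2t$ for all dyadic $t$ with $[x-t,x+t]\subset\Lambda$.

**Step IV: counting.** Take a dyadic $t\in[L^{1-\gamma},2L^{1-\gamma})$. By Step III, a wall at distance more than $2t$ from $\Lambda^c$ has $ct$ spins of each sign within distance $t+1$. These contribute at least $c\sqrt t$ to $\Pi(S\cap\Lambda)$. But (4.6) gives $\Pi(S\cap\Lambda)\le C\sqrt L$. So at most $C\sqrt{L/t}$ of the $\lfloor L/t\rfloor$ consecutive intervals of length $t$ in $\Lambda$ contain a wall. By stationarity, a given interval of length $t$ contains a wall with probability at most $C\sqrt{t/L}+o(1)$, which tends to zero. ∎

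## 5 The magnetization profile

In this section $0<\alpha<\frac12$ and $\beta$ is as in Theorem 2.1. Note that $m^2\ell^\alpha=m\theta\sqrt\ell$.

For $f$ on $[0,R]$ put
$$[f]=\iint_{0<x<y<R}\frac{|f(x)-f(y)|}{|x-y|^{2-\alpha}}\,dx\,dy ,$$
and let $f_k$ be obtained by averaging $f$ on each of the $2^k$ dyadic subintervals. Then $\|f-f_k\|_1\le C2^{-k(1-\alpha)}[f]$. In particular, the $\pm1$-valued functions with $[f]\le K$ form a compact subset of $L^1$. Since $W$ is Hölder of some order $\alpha'>\alpha$,
$$\Big|\int(f_{k+1}-f_k)\,dW\Big|\le C_W2^{k(1-\alpha')}\|f_{k+1}-f_k\|_1\le C_W2^{-k(\alpha'-\alpha)}[f].$$
So $\int f\,dW=\lim_k\int f_k\,dW$ extends the integral of step functions. It is $L^1$-continuous on sets where $[f]$ is bounded. The same estimate shows that
$$\mathcal E_R(u)=[u]-\int_0^Ru\,dW$$
is bounded below on $\pm1$-valued functions with $[u]<\infty$.

For such $u$, let $u^{(k)}$ be its majority sign on the dyadic intervals of length $r=R2^{-k}$, with ties broken arbitrarily. Let $\eta_k\to0$ be the part of $[u]$ due to distances below $2r$. Then $\|u-u^{(k)}\|_1\le Cr^{1-\alpha}\eta_k$, and $u^{(k)}$ has at most $Cr^{-\alpha}\eta_k$ jumps. Use the first bound at distances above $r$ and the second at distances below $r$. This gives
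$$[u-u^{(k)}]\le C\eta_k\to0.\tag{5.1}$$
Thus $\inf\mathcal E_R$ can be computed over dyadic step functions.

Call a random $u:\mathbb R\to\{\pm1\}$ an *almost minimizer* if there is a deterministic $C$ such that almost surely, for all integers $R\ge1$, we have $[u]<\infty$ and $\mathcal E_R(u)\le\inf\mathcal E_R+CR^\alpha$.

**Proposition 5.1.** *Every subsequential limit in law of $(W^\theta,\sigma^\theta)$ has the form $(W,mu)$, where $u$ is a stationary almost minimizer.*

**Proof.** Stationarity is inherited from $\mathbf P$. Fix $R$.

**Step I: blocks.** Choose an even cube $n\asymp\theta^{-1/2}$ and $N=2^jn$ such that $N/\ell\to R$. Cut $\Lambda=[1,N]$ into *blocks* of length $n$, and the blocks into *cells* of length $n^{2/3}$. We work on the event $\max_\Lambda|h_i|\le\log\ell$, whose probability tends to one. On this event $\theta\sum_{i\in B}|h_i|\le1$ for every block $B$.

Let $v_i$ be the average of $\sigma$ on the cell of $i$, truncated to $[-m,m]$. Let $\bar v_B$ be the average of $v$ on $B$. Define the sign $s_B=\operatorname{sign}\bar v_B$, with $\operatorname{sign}0=1$, and the defect $g_B=m-|\bar v_B|$. We regard $s$ as a function on $\Lambda$. The following lemma is proved in the Appendix.

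**Lemma 5.2.** *There is $\delta_\theta\to0$ for which the following holds. Let $\mathcal U$ be the event that all cell averages in the volume considered have modulus at most $m+\delta_\theta$. Let $\nu_B$ be the Gibbs measure on $B$ with free boundary condition and no field.*

*(a) $\mathcal U$ has probability $1-o(1)$ under the Gibbs measure on $\Lambda$, uniformly over boundary conditions (free included) and over external fields bounded by $\theta^{2/3}$.*

*(b) The configurations in $\mathcal U$ with $s_B=1$ and $g_B\le\delta_\theta$, which we call ideal, have $\nu_B$-probability at least $\frac14$.*

*(c) For each fixed $\varepsilon>0$ and small $\theta$, $\nu_B(\mathcal U,\ g_B\ge\varepsilon)\le e^{-c\beta\varepsilon n^\alpha}$, with $c$ independent of $\varepsilon$.*

We need two elementary estimates. They hold for distinct blocks $B,B'$, and also for the two halves of a block. First, on $\mathcal U$,
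$$X_{BB'}(\sigma):=\sum_{i\in B,\,j\in B'}J_{ij}\sigma_i\sigma_j=\sum_{i\in B,\,j\in B'}J_{ij}v_iv_j+o(1)J(B,B').\tag{5.2}$$
Indeed, cells at distance below $n^{5/6}$ contribute $O(n^{5\alpha/6})$. They occur only for adjacent blocks, where $J(B,B')\asymp n^\alpha$. On any other pair of cells, $J_{ij}$ is constant up to a factor $1+o(1)$.

Second, if $0\le f\le2$ has mean $g$ on $B$, then
$$\sum_{i\in B,\,j\in B'}J_{ij}f_i\le Cg^\alpha J(B,B'),\tag{5.3}$$
as one sees by moving the mass of $f$ towards $B'$.

**Step II: a Peierls bound.** Fix a small $\varepsilon>0$, and $\varepsilon'<\varepsilon$ to be chosen below. Consider the maximal strings of consecutive blocks with $g_B\ge\varepsilon'$. Keep those that contain a block with $g_B\ge\varepsilon$. Let $U$ be the set of their blocks and $|U|$ its cardinality. Blocks outside $U$ have $g_B<\varepsilon$, and those adjacent to $U$ have $g_B<\varepsilon'$.

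Let $\Pi_\Lambda(s)=\sum_{i<j\in\Lambda,\ s_i\ne s_j}J_{ij}$, and let $\Pi^*(s,U)$ be the same sum over sites outside the blocks of $U$. Let $Z(s,U)$ be the sum of $e^{-\beta H_{\Lambda,h}}$ over the configurations in $\mathcal U$ with given $(s,U)$. For $\lambda\ge0$ put
$$G_\lambda(h)=\frac1\beta\log\sum_\sigma\exp\Big\{-\beta H_{\Lambda,h}(\sigma)+\beta\lambda\ell^{\alpha-1}\sum_{i\in\Lambda}(\sigma_i-m)\Big\}.$$
We claim that, for small $\theta$ and with $C$ independent of $\varepsilon$,
$$\frac1\beta\log Z(s,U)\le G_\lambda(sh)-2(m^2-C\varepsilon^\alpha)\Pi^*(s,U)-c_\varepsilon n^\alpha|U|+2\varepsilon\lambda N\ell^{\alpha-1}.\tag{5.4}$$

Compare $\sigma$, in the field $h$, with configurations $\tau$ in the field $sh$. Here $\tau=s\sigma$ off $U$, and $\tau$ is any ideal configuration on each block of $U$. Put $y=sv$, so that $m-y\ge0$ has mean $g_B$ on $B$. By (5.2) and (5.3), the gain $X_{BB'}(\tau)-X_{BB'}(\sigma)$ is bounded as follows.

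- If $B,B'\notin U$, the gain is zero when $s_B=s_{B'}$. Otherwise it is at least $2(m^2-C\varepsilon^\alpha)J(B,B')$, since $m^2-y_iy_j\le(m-y_i)+(m-y_j)$.
- If $B,B'\in U$, it is at least $-o(1)J(B,B')$, since $|v|\le m$.
- If $B\in U$ and $B'\notin U$, it equals $\sum J_{ij}(m-s_Bs_{B'}y_i)y_j+o(1)J(B,B')$. For non-adjacent blocks this sum is nonnegative: $J_{ij}$ varies by at most a factor 4 over $j\in B'$, so $\sum_jJ_{ij}y_j\ge0$ when $\varepsilon\le m/4$. For adjacent blocks it is at least $-C\varepsilon'^\alpha n^\alpha$.

A string of $k$ blocks of $U$ therefore causes a loss of at most $(C\varepsilon'^\alpha+o(1)k)n^\alpha$.

The internal energies of the blocks outside $U$ are unchanged. By Lemma 5.2(b),(c), the total internal weight of the allowed configurations on a string is at most
$$k(4e^{2\beta})^k\exp\{-c\beta n^\alpha(\varepsilon+(k-1)\varepsilon')\}$$
times that of the ideal ones. Choose $\varepsilon'$ with $C\varepsilon'^\alpha\le c\varepsilon/2$. The net gain is then at least $c_\varepsilon n^\alpha$ per block of $U$. Finally, $\sum_i(\tau_i-m)\ge-2\varepsilon N$. Summing over the spins off $U$ proves (5.4).

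**Step III: chaining.** Let $\Phi(h)$ be $2\theta$-Lipschitz in each $h_i$. Let $s^{(k)}$ be the majority sign of $s$ on the $2^k$ dyadic parts of $\Lambda$, with ties counted as plus. There are $\omega_k\to0$, independent of $\Phi$ and $\theta$, such that with probability at least $1-\omega_k$,
$$|\Phi(sh)-\Phi(s^{(k)}h)|\le\omega_k\big(\Pi_\Lambda(s)+\ell^\alpha\big)\quad\text{for all }s.\tag{5.5}$$

To prove this, let $s,s'$ differ on a set $D$. Given the fields off $D$, the difference $\Phi(sh)-\Phi(s'h)$ is centred, by symmetry of $h$. By symmetrization, each of its martingale increments has Laplace transform at most $\mathbb E\cosh(4z\theta(h_0-h_1))\le e^{16z^2\theta^2}$. So its modulus exceeds $t$ with probability at most $2e^{-ct^2/(\theta^2|D|)}$.

Suppose $\Pi_\Lambda(s)\le p\ell^\alpha$, where $p\in\{1,2,4,\dots\}$. Each jump of $s^{(i)}$ accounts for $c(N2^{-i})^\alpha$ in $\Pi_\Lambda(s)$, so there are at most $Cp2^{i\alpha}$ jumps. Hence the pair $(s^{(i-1)},s^{(i)})$ takes at most $\exp(Cp\,i2^{i\alpha})$ values, and its members differ on at most $CpN2^{-i(1-\alpha)}$ sites. Outside probability $\exp(-p\,i2^{i\alpha})$, all the corresponding increments are at most $Cp\,\theta\sqrt{Ni}\;2^{-i(1/2-\alpha)}$. Sum over $i>k$, take a union bound over $p$, and use $\theta\sqrt N\le C\ell^\alpha$. This gives (5.5).

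For fixed $k$ there are boundedly many $s^{(k)}$. So for all $\eta,\gamma>0$ there is $K$, independent of $\Phi$, such that with probability at least $1-\gamma$,
$$|\Phi(sh)-\Phi(h)|\le\eta\,\Pi_\Lambda(s)+K\ell^\alpha\quad\text{for all }s.\tag{5.6}$$

**Step IV: tightness.** Let $T=\Pi_\Lambda(s)+n^\alpha|U|$. The number of jumps of $s$ plus $|U|$ is at most $CT/n^\alpha$, and $n^\alpha\gg\log N$. Hence, for fixed $\eta,K$ and small $\theta$,
$$\sum_{s,U}e^{-\beta\eta T}\le3,\qquad\#\{(s,U):T\le K\ell^\alpha\}=e^{o(\ell^\alpha)}.\tag{5.7}$$
We also have $\Pi_\Lambda(s)\le\Pi^*(s,U)+Cn^\alpha|U|$. Apply (5.4) with $\lambda=0$ and (5.6) with $\Phi=G_0$. With probability at least $1-\gamma-o(1)$,
$$Z(s,U)e^{-\beta G_0(h)}\le e^{\beta(K\ell^\alpha-c'_\varepsilon T)}\quad\text{for all }(s,U).$$
A boundary condition changes probabilities by at most a factor $e^{2\beta\Pi(N)}$. By (5.7) and Lemma 5.2(a), $T/\ell^\alpha$ is therefore tight, both under $\mathbf P$ and with free boundary condition.

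It follows that the rescaled functions $s$ are tight in $L^1[0,R]$, and that their limits $u$ are $\pm1$-valued with $[u]<\infty$. The blocks of $U$ cover $o(\ell)$ sites. On every other block the average of $\sigma$ is within $\varepsilon+o(1)$ of $ms_B$. Since $s$ does not depend on $\varepsilon$, the limit of $\sigma^\theta$ is $mu$.

Along subsequences we also have, jointly,
$$\ell^{-1/2}\sum_is_ih_i\longrightarrow\int_0^Ru\,dW.\tag{5.8}$$
Indeed, this holds with $s^{(k)},u^{(k)}$ in place of $s,u$. Then let $k\to\infty$, using (5.1) and (5.5) for $\Phi=\theta h(\Lambda)$.

**Step V: the free energy is asymptotically linear in the field.** Let $Y(h)=G_\lambda(h)-m\theta h(\Lambda)$. We claim that for all $K,\gamma>0$,
$$\lim_{\lambda\to\infty}\limsup_{\theta\downarrow0}\ \mathbb P\Big[\max_{\Pi_\Lambda(s)\le K\ell^\alpha}|Y(sh)-\mathbb EY|>\gamma\ell^\alpha\Big]=0.\tag{5.9}$$

By Step IV, for large $K_1$ and with probability close to one, half of $e^{\beta G_0(h)}$ comes from configurations in $\mathcal U$ with $\Pi_\Lambda(s)\le K_1\ell^\alpha$. Sum (5.4) with $\varepsilon=1/\lambda$ over these $s$ and all $U$, and apply (5.6) to $G_\lambda$. We obtain $G_0(h)\le G_\lambda(h)+K_2\ell^\alpha$, where $K_2$ does not depend on $\lambda$.

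Let $\langle\cdot\rangle_\lambda$ be the Gibbs expectation associated with $G_\lambda$. Convexity in $\lambda$ gives
$$\sum_i(m-\langle\sigma_i\rangle_\lambda)\le K_2\ell/\lambda .$$
On the other hand, $\langle\sigma_i\rangle_\lambda\le m+o(1)$ for all but $o(N)$ sites. This is trivial if $m=1$. Otherwise it follows from FKG, by imposing plus spins outside a large fixed neighbourhood of $i$, because the external field tends to zero uniformly. Hence
$$\lim_{\lambda\to\infty}\limsup_{\theta\downarrow0}\frac1N\sum_i\mathbb E|\langle\sigma_i\rangle_\lambda-m|=0 .$$

The function $Y$ is convex in $h_i$, with derivative $\theta(\langle\sigma_i\rangle_\lambda-m)$. Let $h'$ be an independent copy of $h$. The Efron–Stein and Cauchy–Schwarz inequalities give
$$\operatorname{Var}Y\le\theta^2\sum_i\mathbb E\big[(h_i-h_i')^2(\langle\sigma_i\rangle_\lambda-m)^2\big]\le C\theta^2\sum_i\big(\mathbb E|\langle\sigma_i\rangle_\lambda-m|\big)^{1/2}.$$
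So $\ell^{-2\alpha}\operatorname{Var}Y$ vanishes in the same double limit. Each $Y(s^{(k)}h)$ has the law of $Y(h)$. Chebyshev's inequality for the boundedly many $s^{(k)}$, together with (5.5) for $\Phi=Y$, proves (5.9).

**Step VI: comparison with a fixed profile.** Let $w$ be a $\pm1$-valued dyadic step function, transferred to $\Lambda$. For $\tau\in\mathcal U$, (5.2) gives
$$H_{\Lambda,h}(w\tau)\le H_{\Lambda,wh}(\tau)+2(m^2+o(1))\Pi_\Lambda(w),$$
and $\sum_i(\tau_i-m)\le o(N)$. By Lemma 5.2(a),
$$G_0(h)\ge G_\lambda(wh)-2m^2\Pi_\Lambda(w)-o(\ell^\alpha).\tag{5.10}$$
By (5.7) and Step IV, the pair $(s,U)$ sampled under $\mathbf P$ satisfies, with probability tending to one,
$$\tfrac1\beta\log Z(s,U)\ge G_0(h)-2\Pi(N)-\gamma\ell^\alpha.\tag{5.11}$$

Given $\gamma>0$, first choose $K$ so that $\Pi_\Lambda(w)$ and, with probability at least $1-\gamma$, $\Pi_\Lambda(s)$ are at most $K\ell^\alpha$. Next choose $\lambda$ by (5.9). Last, choose $\varepsilon$ so that $\varepsilon\lambda R+\varepsilon^\alpha K\le\gamma$. Combine (5.4), (5.9), (5.10) and (5.11), and divide by $m^2\ell^\alpha$. For small $\theta$ we get, with probability $1-O(\gamma)$,
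$$\frac{2\Pi^*(s,U)}{\ell^\alpha}-\frac{\sum s_ih_i}{\sqrt\ell}\le\frac{2\Pi_\Lambda(w)}{\ell^\alpha}-\frac{\sum w_ih_i}{\sqrt\ell}+\frac{2\Pi(N)}{m^2\ell^\alpha}+O(\gamma).$$

On the left, keep only pairs at distance at least $\delta\ell$. For these pairs, omitting the blocks of $U$ has an effect $o(1)$. Pass to the limit using (5.8), and then let $\delta,\gamma\to0$. We obtain $\mathcal E_R(u)\le\mathcal E_R(w)+CR^\alpha$ almost surely, where $C$ depends only on $\alpha$ and $m$. There are countably many $w$ and $R$, so $u$ is an almost minimizer. ∎

## 6 Uniqueness of the limit and proofs of the theorems

**Lemma 6.1.** *Let $u,u'$ be stationary almost minimizers, sampled independently given $W$. Then $u=u'$ almost surely.*

**Proof.** Let $\phi(t)=\inf_w\{\mathcal E_R(w)-t\int_0^Rw\}$, the infimum being over $\pm1$-valued functions. Test $\phi(t)$ with $u\vee u'$ and $\phi(-t)$ with $u\wedge u'$. Since $[u\vee u']+[u\wedge u']\le[u]+[u']$, for $t>0$ we obtain
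$$t\int_0^R|u-u'|\le2\phi(0)-\phi(t)-\phi(-t)+CR^\alpha .$$

The slope $\xi=W(R)/R$ has density at most $\sqrt R$ and is independent of the bridge $W(x)-x\xi$, $0\le x\le R$. Given the bridge, $\phi(t)=F(\xi+t)$ for a concave $R$-Lipschitz function $F$. Therefore
$$\mathbb E[2\phi(0)-\phi(t)-\phi(-t)]\le\sqrt R\;\mathbb E\!\int\big(2F(x)-F(x+t)-F(x-t)\big)dx\le2R^{3/2}t^2 .$$
The triple $(dW,u,u')$ is stationary. Taking $t=R^{\alpha/2-3/4}$, we get $\mathbb E\int_0^1|u-u'|\le CR^{\alpha/2-1/4}$. This tends to zero as $R\to\infty$. ∎

Thus all stationary almost minimizers have the same joint law with $W$. Applying the lemma to two copies of one of them shows that it is a function of $W$.

**Convergence of the walls.** Let $0\le\alpha<\frac12$ and $\liminf\kappa\beta/\log\ell>1$. For small $\varepsilon$ and $\delta$, Proposition 4.1 gives
$$\limsup_{\theta\downarrow0}\ \ell\,\rho(\lfloor\delta\ell\rfloor)\le C\delta^{-1}\exp\{-c\,\delta^{-(1-2\alpha)}\}.\tag{6.1}$$
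The right side vanishes as $\delta\to0$. So the rescaled walls neither accumulate nor collide in bounded intervals. By (3.1) their gaps are tight. Consequently every subsequential limit $u$ of $\sigma^\theta$ is a profile with jumps extending to both infinities, and the rescaled walls converge to its jumps.

**Proof of Theorem 2.1.** The pairs $(W^\theta,\sigma^\theta)$ are tight. First take $\beta=\theta^{-1}$, and let $(W,u^*)$ be a subsequential limit. It is a profile by (6.1), and a stationary almost minimizer by Proposition 5.1.

Let $A$ have rational endpoints. Then $\Delta_{\ell A\cap\mathbb Z}/(2\ell^\alpha)$ converges to the left side of (2.3), which is nonnegative by (2.2). By continuity in the endpoints, $u^*$ is a ground state.

Any stationary ground state $u$ is an almost minimizer: take $A=\{u\ne w\}\cap[0,R]$ in (2.3), and bound the interaction with the exterior by $CR^\alpha$. Lemma 6.1 now gives uniqueness and measurability. Together with Proposition 5.1, it identifies every subsequential limit, in every temperature regime of the theorem, as $(W,mu^*)$. ∎

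**Proof of Theorem 2.2.** (i) For $\alpha>0$, combine Theorem 2.1 with the convergence of the walls.

Let $\alpha=0$, and let $(W,u)$ be a subsequential limit. Fix $\gamma,R>0$. By (2.2), all intervals $K\subset[-R\ell,R\ell]$ satisfy $\Delta_K\ge-\gamma\log\ell$, outside probability $C\ell^{2-\beta\gamma}\to0$.

Suppose that $K$ lies in a plus run and $K/\ell\to[x,y]$ with $x<y$. Suppose also that $k\in\{0,1,2\}$ of its ends are walls, and that the others are at distance of order $\ell$ from the walls. Then $\Delta_K^0=(4-4k)\log\ell+O(1)$. Since $\theta\sqrt\ell\sim\log\ell$, we conclude that
$$W(y)-W(x)\ge2k-2 .$$
So on a plus interval of $u$, the path $W$ is minimal at the left end and maximal at the right end. It rises by at least 2 and never drops by more than 2. The symmetric statements hold on minus intervals.

Every jump of $u$ is therefore a 2-extremum. A further 2-extremum between two jumps would produce two local extrema of $W$ whose values differ by exactly 0 or 2. Almost surely there is no such pair, so $u=u^*$.

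(ii) Apply Proposition 4.1 with $\varepsilon=\frac12$ and $r=\lfloor c_1g^{-1/(1-2\alpha)}\ell\rfloor$. By (2.1), $\psi(r)\ge c\,c_1^{2\alpha-1}g$. Choosing $c_1$ small and then $C$ large gives $4e^g\ell\,\rho(r)\le\frac12e^{-2g}$, which is the lower bound. For the upper bound, use (3.1) with $a=\lceil\ell\rceil$ and $k$ a large multiple of $g$, and sum over the $O(e^g)$ relevant starting points in $a\mathbb Z$. ∎

**Proof of Theorem 2.3.** Fix $\gamma\in(0,1)$. By Proposition 3.1, with probability tending to one, $|\mathcal L_1|\le\ell^{1+\gamma}$ and $|\mathcal L_1|\le e^{(1+\gamma)\kappa\beta}$.

For $\alpha=\frac12$ the lower bound is Proposition 4.2. For $\alpha<\frac12$ take $r=\lfloor\exp\{(1-\gamma)\min(\log\ell,\kappa\beta)\}\rfloor$, so that $\psi(r)\to\infty$. Proposition 4.1 with $\varepsilon<\min(\gamma,1/\kappa)$ gives $\mathbf P[|\mathcal L_1|\le r]\le r\rho(r)\to0$. ∎

## 7 Appendix: proof of Lemma 5.2

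We use two results of Raoufi [Ra, Proposition 1 and Corollary 1]. They hold in zero field for all summable, irreducible, translation invariant ferromagnetic couplings on $\mathbb Z$.

- The infinite volume free and plus states have the same $\langle\sigma_i\sigma_j\rangle$ whenever $J_{ij}>0$. By FKG, this common value is at least $m_\beta^2$.
- The function $\beta\mapsto m_\beta$ is continuous on $(\beta_c,\infty)$.

**Proof of (a).** There is nothing to prove if $m=1$. For fixed $\beta$ and $\eta>0$, choose $K$ so that an interval of length $K$, with plus boundary condition and no field, has mean magnetization at most $m+\eta/4$.

By FKG, for small $\theta$, the conditional mean magnetization of any such interval given all other spins is at most $m+\eta/2$. Azuma's inequality shows that a cell average exceeds $m+\eta$ with probability at most $e^{-c_\eta n^{2/3}}$. The opposite sign is symmetric. Sum over the cells and let $\eta\to0$ slowly. The same argument applies to a block or a half block in place of $\Lambda$.

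**Proof of (b).** Let $\bar\sigma_Q$ be the average spin on $Q$. By (a) and spin-flip symmetry, it suffices to show that
$$\liminf_{\theta\downarrow0}\nu_B(\bar\sigma_B^2)\ge m^2.\tag{7.1}$$
Indeed $|\bar\sigma_B|$ then tends to $m$ in probability, and (b) follows after enlarging $\delta_\theta$.

Let $\nu$ be a finite ferromagnet without field. Let $x,y$ be the average spins on the two halves of an interval $Q$, and let $\nu'\propto e^{txy}\nu$ with $t>0$. By convexity and the two Griffiths inequalities,
$$t\,\nu'(xy)\ge\log\nu(e^{txy})\ge\log\nu(\cosh txy)\ge\log\cosh\big(t\,\nu(x^2y^2)^{1/2}\big)\ge t\,\nu(x^2)^{1/2}\nu(y^2)^{1/2}-\log2 .$$
Also $\nu'(x^2)\ge\nu(x^2)$, and likewise for $y$. Hence
$$\nu'(\bar\sigma_Q^2)^{1/2}\ge\tfrac12\big(\nu(x^2)^{1/2}+\nu(y^2)^{1/2}\big)-t^{-1/2}.\tag{7.2}$$

Let $\beta$ be fixed, and fix $\beta'<\beta$ and $K$. Take a subinterval of $B$ of length $2^jK'$, with $K\le K'<2K$, which covers a fraction at least $1-1/K$ of $B$. Start from the free measure on it at inverse temperature $\beta'$. By the first result of Raoufi, all but a vanishing fraction of its pieces of length $K'$ have mean square magnetization at least $m_{\beta'}^2-o(1)$.

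Now go up through the dyadic unions $Q$ of these pieces. For each $Q$, add the coupling $(\beta-\beta')J(|Q|)$ between all pairs in opposite halves. The total couplings never exceed $\beta J$. At each step (7.2) applies with $t=(\beta-\beta')|Q|^\alpha/4$. Summing the errors and using Griffiths' monotonicity, we get
$$\liminf\nu_B(\bar\sigma_B^2)^{1/2}\ge(1-1/K)\Big(m_{\beta'}-C\big((\beta-\beta')K^\alpha\big)^{-1/2}\Big).$$
Let $K\to\infty$ and then $\beta'\uparrow\beta$. This proves (7.1) for fixed $\beta$.

The same recursion, started from single sites with $\beta'=0$ and combined with (a), gives $m_\beta\ge1-C\beta^{-1/2}$. The case $\beta\to\infty$ then follows by monotonicity in $\beta$. The proof applies equally to half blocks.

**Proof of (c).** Let $B_1,B_2$ be the halves of $B$ and $X=X_{B_1B_2}$. Then $\nu_B\propto e^{\beta X}\nu_{B_1}\otimes\nu_{B_2}$. Under the product measure both halves are ideal with probability at least $\frac1{16}$. In that case $X\ge m^2J(B_1,B_2)-o(n^\alpha)$, by (5.2) and (5.3).

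On $\mathcal U\cap\{g_B\ge\varepsilon\}$, all the terms $m^2-v_iv_j$ are nonnegative, and $\bar v_{B_1}\bar v_{B_2}\le\bar v_B^2$. Therefore
$$\sum_{i\in B_1,\,j\in B_2}J_{ij}(m^2-v_iv_j)\ge\tfrac14n^\alpha(m^2-\bar v_B^2)\ge\tfrac14m\varepsilon n^\alpha .$$
By (5.2), this event has $\nu_B$-probability at most $16\exp\{-\beta n^\alpha(\frac14m\varepsilon-o(1))\}$. ∎
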